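# A short proof of the structure theorem for topologically semiperfect rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski and Šťovíček characterized topologically semiperfect rings by three equivalent conditions. They proved that the topological Jacobson radical of such a ring is strongly closed, has topologically semisimple quotient, and is the closure of the ordinary Jacobson radical. We prove these results in full generality from two elementary lemmas. As by-products we answer two of their questions, on lifting idempotents and on projective covers.

## 1. Introduction

### Definitions

Rings are associative and unital. Throughout, $R$ is a complete Hausdorff topological ring in which the open right ideals form a base of neighbourhoods of zero. Its Jacobson radical is $J$. Its *topological Jacobson radical* $\mathfrak H$ is the intersection of the open maximal right ideals.

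A family in $R$ is *null* (or zero-convergent) if each neighbourhood of zero contains all but finitely many of its members. By completeness, a family is null if and only if it is summable. A *partition of unity* is a null family $(e_z)_{z\in Z}$ of pairwise orthogonal idempotents with $\sum_z e_z=1$. An idempotent $e$ is *local* if $eRe$ is a local ring.

A closed ideal $K$ is *strongly closed* if $R/K$ is complete in the quotient topology and every null family in $R/K$ lifts to a null family in $R$. A right module is *discrete* if each of its elements has open annihilator. The ring $R$ is *topologically semisimple* if all its discrete right modules are semisimple. Contramodules are recalled in Section 3.

### The results to be proved

The main results of [PS] are the following characterization and structure theorems. (In references to [PS], its introduction counts as Section 1.)

**Theorem A** ([PS, Theorem 5.1]). *The following are equivalent.*

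1. *The left contramodule $R$ is a coproduct of contramodules with local endomorphism rings.*
2. *The topological right module $R$ is a product, with the product topology, of topological modules with local endomorphism rings.*
3. *$R$ has a partition of unity consisting of local idempotents.*

Such a ring is called *topologically semiperfect*.

**Theorem B** ([PS, Theorem 6.4 and Corollary 8.8]). *If $R$ is topologically semiperfect, then $\mathfrak H$ is the closure $\overline J$ of $J$, it is strongly closed, and $R/\mathfrak H$ is topologically semisimple.*

### The known proofs

The only earlier proofs I know are those in [PS]. There Theorem A is proved using a Pontryagin-type duality for projective contramodules, which relies on the topologically agreeable categories of [PS′]. Theorem B is proved in five steps.

1. Realize $R$ as the endomorphism ring of a module over another ring [PS′, Corollary 4.4], and decompose that module.
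2. Show that the matrices of nonisomorphisms form a closed two-sided ideal. This ideal goes back to Harada and Sai [HS].
3. Identify the quotient, with its topology, as a product of row-finite matrix rings, and construct a continuous section, following [PS′, Theorem 10.4].
4. Apply the topological Wedderburn–Artin theorem of [IMR] and [PS′].
5. Identify the ideal with $\mathfrak H$, using locally split monomorphisms and the structure of discrete semiperfect rings.

The equality $\mathfrak H=\overline J$ is deduced afterwards, from a study of idempotents in topologically semisimple rings.

### What is new

Our proof of Theorem B uses none of these five steps. It decomposes an element $r$ into its *rows* $e_zr$ instead of its matrix entries $e_zre_w$. Entries are subject to convergence conditions, whereas rows can be chosen freely. We can therefore compute $R/\mathfrak H$ one row at a time, as a topological right module:

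$$R/\mathfrak H\;\cong\;\prod_{z\in Z}e_zR/e_zJ .$$

All three assertions come out of this computation, and the multiplication in the quotient never has to be determined. Our proof of Theorem A needs no duality.

Sections 2 and 3 contain the complete proofs. Beyond the definitions, they use only elementary facts about the Jacobson radical, semisimple modules and the product topology.

Two ideas are borrowed. Deducing strong closedness from a continuous section comes from [PS′]. Being a product of discrete simple modules is one of the descriptions of topological semisimplicity in [IMR], although we do not use their theorem. The radical $\mathfrak H$ was introduced by Gregorio [G].

Section 4 derives further results of [PS] from the same lemmas. Section 5 answers two questions left open there:

- Infinite null orthogonal families of idempotents lift modulo $\mathfrak H$.
- Projective covers of finitely generated discrete modules do not characterize topological semiperfectness in general.

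## 2. Proof of Theorem B

In this section we take condition (3) as the definition of topological semiperfectness.

**Lemma 1.** *Let $(e_z)_{z\in Z}$ be a partition of unity. Then*

$$R\longrightarrow\prod_{z}e_zR,\qquad r\longmapsto(e_zr)_z,$$

*is an isomorphism of topological right modules, with inverse $(x_z)\mapsto\sum_zx_z$.*

*Proof.* The map is $R$-linear and continuous. Let $I$ be an open right ideal. The set $F=\{z:e_z\notin I\}$ is finite, and $e_zR\subseteq I$ for $z\notin F$. Hence every family $(x_z)\in\prod_z e_zR$ is null, and so summable. Since $I$ is closed, the sum lies in $I$ whenever $x_z\in I$ for the finitely many $z\in F$. Thus summation is a continuous homomorphism. The two maps are mutually inverse, because $\sum_ze_zr=r$ and $e_w\sum_zx_z=x_w$. ∎

The algebraic part of the next lemma is classical [AF, §17] and holds in any ring.

**Lemma 2.** *Let $e$ be a local idempotent. Then $eJ$ is the largest proper submodule of $eR$, and it is open in $eR$.*

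*Proof.* We have $e\notin J$, since $1-e$ is not invertible. So $eJ$ is proper.

Let $x$ lie in a proper submodule of $eR$, and let $r\in R$. The element $xre$ is not a unit of $eRe$, because $e\notin xR$. Hence $e-xre=(1-xr)e$ is a unit of $eRe$. The right ideal $(1-xr)R$ therefore contains $e$, hence $xr$, hence $1$. As $r$ was arbitrary, $x\in J$, and so $x=ex\in eJ$.

Finally, choose an open right ideal $I$ with $e\notin I$. Then $eR\cap I$ is a proper open submodule of $eR$. It lies in $eJ$, so $eJ$ is open. ∎

**Proof of Theorem B.** Let $(e_z)$ be a partition of unity consisting of local idempotents. By Lemma 2, each $T_z=e_zR/e_zJ$ is simple, and its quotient topology is discrete. Consider the continuous homomorphism of right modules

$$\pi\colon R\longrightarrow T=\prod_zT_z,\qquad \pi(r)=(e_zr+e_zJ)_z .$$

Choose set-theoretic sections $s_z\colon T_z\to e_zR$ with $s_z(0)=0$. They are continuous because the $T_z$ are discrete. By Lemma 1,

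$$s\colon T\longrightarrow R,\qquad s\bigl((t_z)\bigr)=\sum_zs_z(t_z),$$

is a continuous section of $\pi$, and $s(0)=0$.

*The radical.* We have

$$\mathfrak H\subseteq\ker\pi\subseteq\overline J\subseteq\mathfrak H .$$

The first inclusion holds because the kernel of each surjection $R\to T_z$ is an open maximal right ideal. The second holds because $r=\sum_ze_zr$. The third holds because $\mathfrak H$ is closed and contains $J$. Thus $\mathfrak H$ is the two-sided ideal

$$\mathfrak H=\overline J=\{r\in R: e_zr\in J\text{ for all }z\}.\tag{$*$}$$

*Strong closedness.* The map $\pi$ induces a continuous module isomorphism $R/\mathfrak H\to T$. Its inverse is $s$ followed by the quotient map, and so is continuous. Hence $R/\mathfrak H\cong T$ is complete, being a product of discrete groups. The section $s$ lifts null families to null families.

*Semisimplicity.* Let $m$ be an element of a discrete right $R/\mathfrak H$-module. Then $mR$ is the quotient of $R/\mathfrak H\cong\prod_z T_z$ by an open submodule. This submodule contains $\prod_{z\notin F}T_z$ for some finite $F$. So $mR$ is a quotient of $\bigoplus_{z\in F}T_z$ and is semisimple. A sum of semisimple modules is semisimple. ∎

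## 3. Proof of Theorem A

Write $R[[X]]$ for the set of null families in $R$ indexed by $X$. A *left contramodule* is a module over the monad $X\mapsto R[[X]]$. Thus it is a left $R$-module $C$ in which one can form combinations $\sum_xr_xc_x$, with $(r_x)$ null and the $c_x\in C$ arbitrary. These extend the finite linear combinations and satisfy

$$\sum_xr_x\Bigl(\sum_yr_{xy}c_y\Bigr)=\sum_y\Bigl(\sum_xr_xr_{xy}\Bigr)c_y .$$

Morphisms are the maps preserving these combinations. In the contramodules $R$ and $R[[X]]$, combinations are convergent sums, taken coordinatewise in the second case.

Let $e$ be an idempotent. By the displayed rule, the contramodule morphisms $Re\to C$ are exactly the maps $x\mapsto xc$ with $c\in eC$. In particular, $Re$ is projective and has endomorphism ring $(eRe)^{\mathrm{op}}$. The endomorphisms of the right module $eR$ are the left multiplications by elements of $eRe$, and all are continuous. So in both cases the endomorphism ring is local exactly when $e$ is local. It remains to match decompositions with partitions of unity.

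**(3) ⇒ (2).** This is Lemma 1.

**(2) ⇒ (3).** The projections onto the factors are left multiplications by orthogonal idempotents $e_z$, and the factors are the $e_zR$. In a topological product every element is the sum of its components. Hence $(e_z)$ is summable with sum $1$.

**(3) ⇒ (1).** The universal property of $R=\coprod_z Re_z$ says that, for every contramodule $C$, the map

$$C\longrightarrow\prod_ze_zC,\qquad c\longmapsto(e_zc)_z,$$

is bijective (compare [PS, Lemma 9.3]). Its inverse is $(c_z)\mapsto\sum_ze_zc_z$. Indeed, the displayed rule gives $\sum_ze_z(e_zc)=c$ and $e_w\sum_ze_zc_z=c_w$.

**(1) ⇒ (3).** The projections onto the summands are right multiplications by orthogonal idempotents $e_z$, $z\in Z$, and the summands are the $Re_z$. Let $\varphi\colon R\to R[[Z]]$ be the morphism whose restriction to $Re_z$ is the inclusion into the $z$-th coordinate.

The $w$-th coordinate of $\varphi$ agrees with right multiplication by $e_w$ on every summand, hence on $R$. So $(e_w)_w=\varphi(1)$ is null. Right multiplication by $\sum_we_w$ is the identity on every summand, hence on $R$. So $\sum_we_w=1$. ∎

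This completes the proofs of Theorems A and B.

## 4. Consequences

The results of this section are due to [PS].

### The radical in terms of matrix entries

Let $e,f$ be local idempotents. Call $a\in eRf$ an *isomorphism* if it has an *inverse* $b\in fRe$, meaning that $ab=e$ and $ba=f$.

**Corollary 3.** *An element $a\in eRf$ is an isomorphism if and only if $a\notin J$. If $(e_z)$ is a partition of unity consisting of local idempotents, then $h\in\mathfrak H$ if and only if no entry $e_zhe_w$ is an isomorphism.*

*Proof.* An isomorphism is not in $J$, since $e\notin J$. If $a\notin J$, then $aR=eR$ by Lemma 2, so $ab=e$ for some $b\in fRe$. Then $ba$ is a nonzero idempotent of the local ring $fRf$, so $ba=f$.

If $h\in\mathfrak H$, its entries lie in $J$ by $(*)$. Conversely, if they lie in $J$, then $h=\sum_z\sum_we_zhe_w\in\overline J$. ∎

Suppose that $R=\operatorname{End}_A(M)^{\mathrm{op}}$, acting on the right of a left $A$-module $M$. Give $R$ the *finite topology*, in which the annihilators of finite subsets of $M$ form a base at zero. Orthogonal idempotents $e_z$ form a partition of unity exactly when every $m\in M$ equals the finite sum $\sum_z me_z$, that is, when $M=\bigoplus_zMe_z$.

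Hence $R$ is topologically semiperfect if and only if $M$ is a direct sum of modules with local endomorphism rings. In that case $\mathfrak H$ consists of the matrices of nonisomorphisms.

### The quotient ring

Keep the notation of the proof of Theorem B. Put $S=R/\mathfrak H$, and let $g_z$ be the image of $e_z$. Lemma 1 applies to $S$ and $(g_z)$, and each $g_zS\cong T_z$ is discrete. We record two facts.

* **(S1)** Every nonzero element of $g_zSg_w$ is an isomorphism, by Corollary 3.
* **(S2)** For $x\in g_zS$, the sum $x=\sum_wxg_w$ is finite, since it converges in a discrete group.

Let $V=\bigoplus_wSg_w\subseteq S$. By (S2), $V$ contains each $g_zS$ and is a two-sided ideal. Each $Sg_w$ is a simple left module: a nonzero $x\in Sg_w$ has a nonzero row $g_zx$, so $g_w\in Sx$ by (S1).

By Lemma 1, an endomorphism $\alpha$ of the left module $V$ is right multiplication by a unique element of $S$, namely $\sum_z\alpha(g_z)$. Therefore

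$$S=\operatorname{End}_S(V)^{\mathrm{op}},\qquad\text{with } V\text{ semisimple}.$$

The topology of $S=\prod_z g_zS$ is the finite topology, since the right annihilators of finite sets of the $g_z$ form a base for both. Splitting $V$ into isotypic components exhibits $S$ as a topological product of row-finite matrix rings over division rings.

### Projective covers

**Lemma 4.** *Let $P=f_1R\oplus\dots\oplus f_nR\to N$ be a surjection, where the $f_i$ are local idempotents. After deleting some summands, it becomes a projective cover. The same holds for left modules.*

*Proof.* Delete summands until none can be deleted without losing surjectivity. Suppose an element of the kernel has a component $x_i\notin f_iJ$. Then $x_iR=f_iR$ by Lemma 2, so the $i$-th summand could be deleted. Hence the kernel lies in $PJ$, which is superfluous by Nakayama's lemma. No topology is used, so the argument also applies on the left. ∎

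A contramodule is *lattice-finite* if, whenever it is the join of a family of subcontramodules, it is the sum of finitely many of them.

**Corollary 5.** *If $R$ is topologically semiperfect, then:*

* *(a) every finitely generated discrete right module has a projective cover in the category of modules;*
* *(b) every lattice-finite contramodule has a projective cover, both as a module and as a contramodule.*

*Conversely, if $R$ has a countable base at zero and every simple discrete right module has a projective cover, then $R$ is topologically semiperfect.*

*Proof.* (a) Each generator $m$ is a finite sum $\sum_zme_z$, so Lemma 4 applies.

(b) Since $c=\sum_ze_z(e_zc)$, a contramodule $C$ is the join of its subcontramodules $Re_zc$. If finitely many suffice, Lemma 4 gives a projective cover of modules $\bigoplus_{i=1}^nRe_{z_i}\to C$. This is a morphism of contramodules with projective source. Its kernel is superfluous as a submodule, and hence as a subcontramodule.

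For the converse we follow the iteration in [PS, Proposition 8.10]. A projective cover of a simple module has the form $fR$ with $f$ local [AF, Proposition 17.19]. So a finitely generated discrete module $N$ equals $\sum_fNfR$, summed over all local idempotents $f$: otherwise $N$ would have a simple quotient killed by every $f$. Thus $N$ has a projective cover $P$ as in Lemma 4.

Take $N=eR/(eR\cap I)$, where $e$ is an idempotent and $I$ is an open right ideal. A lift $eR\to P$ of the quotient map is surjective, so it splits, and its kernel lies in $I$. Thus $e$ is an orthogonal sum of finitely many local idempotents and an idempotent remainder in $I$.

Let $I_1\supseteq I_2\supseteq\cdots$ be a base of open right ideals. Split $1$ using $I_1$, split the remainder $r_1$ using $I_2$, and continue. The local idempotents from the first $n$ steps sum to $1-r_n$, and all later ones lie in $r_nR\subseteq I_n$. They therefore form a partition of unity. ∎

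## 5. Two questions of Positselski and Šťovíček

### Lifting idempotents

In [PS, Section 10], finite orthogonal families of primitive idempotents are lifted modulo $\mathfrak H$. Infinite null families are lifted too, but without control of orthogonality. Remark 10.4 there asks whether orthogonality, and the property of having sum $1$, can be preserved. They can.

**Theorem C.** *Let $R$ be topologically semiperfect, and put $S=R/\mathfrak H$.*

* *(a) Every unit of $S$ lifts to a unit of $R$.*
* *(b) Every null orthogonal family of idempotents in $S$ lifts to such a family in $R$. The lift can be chosen so that primitive idempotents lift to local ones, and so that it has sum $1$ if the original family does.*

The proof of (a) is the Gaussian elimination behind the Bruhat decomposition, carried out along a well-ordering. For elimination on countable row-finite matrices, compare [Pa].

*Proof.* (a) Use the notation of Section 4 and well-order $Z$. Let $G$ be the image of the group homomorphism $R^\times\to S^\times$.

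*Step 1: triangular elements.* Call $t\in R$ *triangular* if

$$e_zt\in e_z+\sum_{w<z}e_zRe_w\qquad\text{for all }z,$$

where only finite sums are allowed. Define triangular elements of $S$ in the same way, using the $g_z$.

For triangular $t\in R$, define by transfinite recursion

$$y_z=e_z-\sum_{w<z}(e_zte_w)\,y_w .$$

By induction, $y_z\in e_z+\sum_{w<z}e_zRe_w$ and $y_zt=e_z$. So $y=\sum_z y_z$ is triangular and $yt=1$. By the same argument $y$ has a left inverse, so $y$ and $t$ are units.

By Lemma 1, a triangular element of $S$ lifts, row by row, to a triangular element of $R$. It therefore lies in $G$.

*Step 2: elimination.* Let $u\in S^\times$. For $0\ne v\in V$, let $\deg v$ be the largest $w$ with $vg_w\ne0$. For each $z$, choose

$$t_z\in g_z+\sum_{w<z}g_zSg_w$$

so that the nonzero element $v_z=t_zu\in g_zS$ has least possible degree. Call this degree $\sigma(z)$. The element $t=\sum_zt_z$ is triangular, so $t\in G$. By (S1), the leading entry $p_z=v_zg_{\sigma(z)}$ has an inverse $q_z\in g_{\sigma(z)}Sg_z$.

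The map $\sigma\colon Z\to Z$ is injective. Indeed, if $w<z$ and $\sigma(w)=\sigma(z)$, then replacing $t_z$ by $t_z-p_zq_wt_w$ would lower the degree of $v_z$.

It is also surjective. Given $w$, put $x=g_w(tu)^{-1}$. By (S2), $g_w=\sum_zxv_z$, a finite sum over those $z$ with $xg_z\ne0$. For such $z$ we have $xp_zq_z=xg_z\ne0$, so $\deg(xv_z)=\sigma(z)$. These degrees are distinct, so the largest of them is $\deg g_w=w$.

*Step 3: the leading entries.* Put $q=\sum_zq_z$, which exists by Lemma 1. The row of $qtu$ with index $\sigma(z)$ is $q_zv_z$, whose leading entry is $q_zp_z=g_{\sigma(z)}$. So $qtu$ is triangular and lies in $G$.

Lift $q_z$ to $a_z\in e_{\sigma(z)}Re_z$. By Corollary 3, $a_z$ has an inverse $b_z\in e_zRe_{\sigma(z)}$. Since $\sigma$ is bijective, the sums $\sum_z a_z$ and $\sum_z b_z$ exist by Lemma 1 and are mutually inverse. So $q\in G$. As $t$, $q$ and $qtu$ all lie in $G$, so does $u$.

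(b) Let $(f_i)$ be the given family. After adjoining $1-\sum_i f_i$ if necessary, we may assume it is a partition of unity. Then $V=\bigoplus_iVf_i$. Refine this to a decomposition into simple modules.

Any two decompositions of a semisimple module into simple modules differ by an automorphism. Since $S=\operatorname{End}_S(V)^{\mathrm{op}}$, there are a unit $u\in S$ and a partition $Z=\bigsqcup_iZ_i$, with empty parts allowed, such that

$$f_i=u^{-1}\Bigl(\sum_{z\in Z_i}g_z\Bigr)u\qquad\text{for all }i.$$

Lift $u$ to a unit $\tilde u\in R$. The elements $\tilde u^{-1}\bigl(\sum_{z\in Z_i}e_z\bigr)\tilde u$ form a partition of unity lifting $(f_i)$. If $f_i$ is primitive, then $Z_i$ has one element, so the lift is local. ∎

### Countability is needed in Corollary 5

It is left open in [PS, Section 8] whether the converse in Corollary 5 holds without a countable base. It does not.

**Proposition 6.** *Let $p$ be a prime, $A=\mathbb Z_{(p)}$, $M=A^{\mathbb N}$, and $R=\operatorname{End}_A(M)^{\mathrm{op}}$ with the finite topology. Every finitely generated discrete right $R$-module has a projective cover, but $R$ is not topologically semiperfect.*

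*Proof.* A nonzero $m\in M$ has the form $p^kx$, where some coordinate $x_i$ is a unit. Then

$$M=Ax\oplus\{y:y_i=0\},$$

and the second summand is isomorphic to $M$. By induction, every finite subset of $M$ lies in a free direct summand of finite rank. Hence every open right ideal of $R$ contains an element $1-(f_1+\dots+f_n)$ with the $f_j$ local idempotents. Each element $v$ of a discrete module therefore has the form $vf_1+\dots+vf_n$, and Lemma 4 gives the projective covers.

A direct summand of $M$ containing $m$ also contains $x$, because $M$ is torsion-free. It then has $Ax$ as a direct summand. So every indecomposable summand of $M$ is isomorphic to $A$. If $R$ were topologically semiperfect, $M$ would thus be free.

Baer's classical argument rules this out. If $M$ were free, so would be its submodule $M_0$ of sequences tending $p$-adically to zero, since $A$ is a principal ideal domain. The rank of $M_0$ would be uncountable, because $M_0$ is uncountable and $A$ is countable. But $M_0/pM_0$ is spanned by the images of the finitely supported sequences, and so is countable. ∎
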